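\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\makeatletter
\let\c@table=\c@theorem \let\thetable=\thetheorem
\let\c@equation=\c@theorem \let\theequation=\thetheorem
\let\c@subsection=\c@theorem \let\thesubsection=\thetheorem
\makeatother
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\BC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sign}{sign}

\title[Quantum invariants and signatures under genus 2 mutation]{Quantum invariants and signatures of knots\\ under genus 2 mutation}
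\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genus 2 mutation of a knot preserves its volume and all its colored Jones polynomials. We show that it preserves no other quantum invariant coming from a simple Lie algebra, and that one family of examples proves this in all cases at once. For each $m$ there are $m$ hyperbolic knots, related by genus 2 mutations, on which the invariant of every nontrivial irreducible representation of every simple Lie algebra other than $\fsl_2$ takes $m$ different values. In the other direction, we prove that the Levine--Tristram signatures are preserved by mutation along an arbitrary closed genus 2 surface. This was left open by Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite in the erratum to their paper on the subject.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Jones polynomial is the first member of a large family. Reshetikhin and Turaev \cite{RT} associated a knot polynomial $J_{\fg,V}$ to each complex simple Lie algebra $\fg$ and each finite-dimensional irreducible representation $V$. The case $\fg=\fsl_2$ gives the colored Jones polynomials, and the classical series assemble into the colored HOMFLY-PT and Kauffman polynomials. Mutation has long been used to compare the members of this family with one another and with the geometry of the knot complement; see \cite{MT,MC,MR1,Ru}.

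This paper is about the most general kind of mutation. Let $F\subset S^3$ be a closed surface of genus 2 which misses a knot $K$, and let $\tau$ be its hyperelliptic involution. If we cut along $F$ and reglue by $\tau$, we get $S^3$ again \cite[\S2]{DGST}, and $K$ becomes a knot $K^\tau$, called a \emph{genus 2 mutant} of $K$. When $K$ lies in a handlebody bounded by $F$, one speaks of \emph{handlebody mutation}.

Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite \cite{DGST} began sorting knot invariants by their behavior under this operation. The hyperbolic volume is preserved \cite{Ru}, and so are the colored Jones polynomials \cite[Theorem 3.2 and erratum]{DGST}. They found by computer a knot of 75 crossings whose HOMFLY-PT polynomial changes. They suggested that the preserved invariants are those closest to the topology of the complement. This makes it natural to ask which quantum invariants lie on which side. Table~\ref{table} gives the answer for all simple Lie algebras.

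\begin{table}[htb]
\begin{tabular}{c|c}
Preserved by genus 2 mutation & Changed by genus 2 mutation\\[3pt]\hline\\[-8pt]
Hyperbolic volume & $J_{\fg,V}$ for every $\fg\neq\fsl_2$\\
$J_{\fsl_2,V}$ for every $V$ & and every nontrivial $V$\\
Alexander polynomial & (Theorem~\ref{thm.main})\\
Levine--Tristram signatures (Theorem~\ref{thm.sig}) &
\end{tabular}
\medskip
\caption{Quantum and classical invariants under genus 2 mutation.}\label{table}
\end{table}

\begin{theorem}\label{thm.main}
For every $m\ge2$ there are hyperbolic knots $K_1,\dots,K_m$, each a genus 2 mutant of the one before, with the following property. For every complex simple Lie algebra $\fg\ne\fsl_2$ and every nontrivial irreducible representation $V$ of $\fg$, the polynomials
\[
J_{\fg,V}(K_1),\ \dots,\ J_{\fg,V}(K_m)
\]
are pairwise different.
\end{theorem}

These knots have the same volume and the same colored Jones polynomials. They also agree on all Vassiliev invariants of order at most 9. With $q=e^h$, each $J_{\fg,V}$ separates them at order $h^{10}$, and we give a formula for the difference at that order.

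\begin{corollary}\label{cor.main}
For $\fg$ simple and $V$ nontrivial and irreducible, the following are equivalent.
\begin{enumerate}
\item $J_{\fg,V}$ is preserved by genus 2 mutation.
\item On hyperbolic knots, $J_{\fg,V}$ is determined by the volume and the colored Jones polynomials.
\item $\fg=\fsl_2$.
\end{enumerate}
Moreover, for no nonempty partition is the colored HOMFLY-PT or the colored Kauffman polynomial preserved by genus 2 mutation.
\end{corollary}

Our second result concerns the left-hand column. Cooper and Lickorish \cite{CL} showed that the Levine--Tristram signatures $\sigma_\omega$ are unchanged by handlebody mutation, and Kim and Livingston \cite{KL} later revisited their argument. The general case was originally deduced in \cite{DGST} from a reduction to handlebody mutation. That reduction turned out to be incorrect. The erratum to \cite{DGST} repairs its other consequences and leaves the signatures open.

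\begin{theorem}\label{thm.sig}
Let $K^\tau$ be the mutant of $K$ along any closed genus 2 surface in its complement. Then $\sigma_\omega(K^\tau)=\sigma_\omega(K)$ for every $\omega\ne1$ on the unit circle, including the roots of the Alexander polynomial.
\end{theorem}

We do not settle the other question raised in \cite{DGST}, whose analogue for Conway mutation has a positive answer \cite{GoL}.

\begin{question}
Does genus 2 mutation preserve the property of having unknotting number one?
\end{question}

Earlier results in the direction of Theorem~\ref{thm.main} treat particular invariants.
\begin{itemize}
\item Morton and Cromwell \cite{MC} and Morton and H.~Ryder \cite{MR1} distinguished Conway mutants by certain colored invariants of $\fsl_N$.
\item Stoimenow and Tanaka \cite{ST} showed that the colored Jones polynomials determine neither the HOMFLY-PT nor the Kauffman polynomial.
\item Morton and N.~Ryder \cite{MR2} found genus 2 mutants with different Kauffman polynomials, and genus 2 mutants separated by a Vassiliev invariant of order 7.
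\item Garoufalidis and Li \cite{GL} and Harper and Kohli \cite{HK} recently showed that the colored Jones polynomials do not determine the Links--Gould polynomial or its colored versions. Those invariants come from a Lie superalgebra and are not covered by our theorem.
\end{itemize}

Here is the idea behind Theorem~\ref{thm.main}. On the infinitesimal level, $\tau$ replaces a pair of holonomies $(x,y)\in\fg\times\fg$ by $(-x,-y)$. For $\fsl_2$ every invariant polynomial in $x$ and $y$ is even, so nothing happens. For every other $\fg$ we show that the odd polynomial
\begin{equation}\label{eq.w}
w_\fg(x,y)=\tr\big(\ad y\,(\ad x)^2\ad y\,(\ad x)^4\ad y\big)
\end{equation}
is nonzero. We build one copy of $w_\fg$ into each side of the mutation surface. The leading effect of the mutation is then a nonzero multiple of $\|w_\fg\|^2$, so no cancellation can occur, whatever $\fg$ and $V$ are. No computer calculation is needed.

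Several ingredients are borrowed. The mutations we use are the cabled mutations of \cite{DGST}. Wheels with an odd number of legs were used by Duzhin and Karev \cite{DK} to detect the orientation of string links. Realizing diagrams by braid commutators goes back to Stanford \cite{St}; see also \cite{Ha}. Making a knot hyperbolic by twisting along a Brunnian link, without changing its low order invariants, appears in work of Kalfagianni \cite{Kal}. The cut-and-paste argument for Theorem~\ref{thm.sig} is in the spirit of Meyerhoff and Ruberman \cite{MeR}.

\section{The topology of the examples}

This section constructs the knots of Theorem~\ref{thm.main}. The construction does not involve a Lie algebra. All knots and tangles in Sections 2 and 3 are framed and oriented.

\subsection{Cabled mutation}
Let $B=D^2\times[-1,1]\subset S^3$. Let $\one\subset B$ consist of the two vertical segments through $(\pm\frac12,0)\in D^2$, oriented upwards and framed by the first coordinate direction. A \emph{string link} is a pair of disjoint framed arcs in $B$ which agree with $\one$ near $\partial B$, each arc joining the two ends of one segment. String links are multiplied by stacking. Write $X_T$ for the exterior of $T$ in $B$.

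Let $H$ be the closure of $S^3\setminus X_\one$. It is a ball with two tubes attached, so it is a genus 2 handlebody. Its fundamental group is free on loops $a$ and $b$ running up the first and the second tube. A string link $T$ determines an embedding $\iota_T\colon H\to S^3$, which is the identity outside $B$ and carries the tubes along $T$ according to its framing. A knot $P\subset H$ thus gives a knot $\iota_T(P)\subset S^3$.

Let $r$ be the rotation of $B$ through $\pi$ about the first coordinate axis. It turns each segment of $\one$ upside down. Let $T^\tau$ be $r(T)$ with the orientations of both arcs reversed. This is again a string link, and $\one^\tau=\one$.

\begin{lemma}\label{lem.mut}
For any string links $T,T',T''$ and any knot $P\subset H$, the knots $\iota_{T'TT''}(P)$ and $\iota_{T'T^\tau T''}(P)$ are genus 2 mutants.
\end{lemma}

\begin{proof}
Let $F$ be the boundary of the exterior $X_T$ of the middle factor. It misses the knot, and the framing of $T$ identifies it with $\partial X_\one$. On that surface $r$ is an involution with six fixed points, so it is the hyperelliptic involution. Regluing $X_T$ by this involution amounts to replacing it by $r(X_T)=X_{T^\tau}$.
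\end{proof}

\subsection{Singular knots}
As usual, a double point stands for the positive crossing minus the negative one. For string links, for knots in $H$, or for knots in $S^3$, let $\cF_k$ be the group of formal integer combinations spanned by singular objects with $k$ double points. We use chord diagrams and Jacobi diagrams modulo the STU relation, as in \cite{BN}.

Let $W$ be the wheel with nine legs, labeled in cyclic order
\[
y,\ x,\ x,\ y,\ x,\ x,\ x,\ x,\ y.
\]
Attach the six legs labeled $x$ to the first string and the three labeled $y$ to the second, in any order. This is a Jacobi diagram of degree 9. In the group ring of $\pi_1(H)$, expand
\begin{equation}\label{eq.R}
(b-1)(a-1)^2(b-1)(a-1)^4(b-1)=\sum_i\varepsilon_i g_i,
\qquad \varepsilon_i=\pm1,\quad g_i\in\pi_1(H).
\end{equation}
Let $P_0$ be a small unknot in $H\setminus B$.

A compact 3-manifold is \emph{excellent} if it is irreducible and boundary irreducible, contains no essential torus or annulus, is not a ball, and contains a two-sided properly embedded incompressible surface \cite{My}. Hyperbolic manifolds of finite volume with nonempty geodesic boundary are excellent. A knot with excellent exterior is hyperbolic, by Thurston's theorem.

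\begin{proposition}\label{prop.pieces}
There are a string link $T$ and a knot $P\subset H$ with the following properties.
\begin{enumerate}
\item Modulo $\cF_{10}$, the difference $T-\one$ is an integer combination of singular string links with nine double points, and the same combination of their chord diagrams equals $\pm W$.
\item Modulo $\cF_2$ we have $P-P_0=\sum_i\varepsilon_iQ_i$. Here $Q_i$ is a singular knot with one double point, whose two lobes represent $g_i$ and $g_i^{-1}$.
\item The exteriors of $T$ in $B$ and of $P$ in $H$ are excellent.
\end{enumerate}
\end{proposition}

We first arrange (1) and (2).

\begin{proof}[Proof of (1) and (2)]
Apply the STU relation at one leg of $W$. This gives $W=D_1-D_2$, where $D_1$ and $D_2$ are trees with ten legs on the two strings.

Consider one of these trees, and put each of its legs on a separate vertical strand. Taking the tenth leg as root, the tree becomes, up to sign, an iterated Lie bracket of the chords $t_{j,10}$ for $j=1,\dots,9$, where $t_{j,10}$ joins strands $j$ and $10$. Let $\beta$ be the same iterated group commutator of the standard pure braid generators $A_{j,10}$. The element $A_{j,10}-1$ is a singular braid with one double point and chord diagram $t_{j,10}$. The identity
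\[
\gamma\delta\gamma^{-1}\delta^{-1}-1=\big((\gamma-1)(\delta-1)-(\delta-1)(\gamma-1)\big)\gamma^{-1}\delta^{-1}
\]
shows by induction that $\beta-1$ is a combination of singular braids with nine double points, whose chord diagrams add up to the bracket. Using $\beta^{-1}$ instead gives the opposite sign.

Now isotope $\one$ so that it passes ten times upwards through a small ball, in the order prescribed by the legs of the tree, and insert $\beta^{\pm1}$ in that ball. This realizes $D_1$ and $-D_2$ in the sense of (1). The product of the two string links realizes their sum.

For (2), push disjoint fingers out of $P_0$, the $i$th one traveling along a path in the class $g_i$ and ending next to $P_0$. This is an isotopy. Then push the tip of each finger through $P_0$. A half twist in a finger reverses the sign of this crossing change, so we can make the $i$th sign equal to $\varepsilon_i$. Call the result $P$. Write each changed crossing as the old crossing plus $\varepsilon_i$ times a double point, and expand. The term without double points is $P_0$, and the terms with one double point are the $\varepsilon_iQ_i$.
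\end{proof}

\subsection{Making the examples hyperbolic}
We use Kawauchi's theorem on almost identical imitations \cite[Theorem 1.1]{Kaw}, in the following form. Let $M$ be a compact connected oriented 3-manifold, and let $L$ be a properly embedded 1-manifold meeting each sphere of $\partial M$ in at least three points. Then there is a 1-manifold $L^*\subset M$, with components corresponding to those of $L$, such that:
\begin{itemize}
\item the exterior of $L^*$ is hyperbolic, with its non-torus boundary components totally geodesic;
\item after deleting any one component from $L^*$ and the corresponding one from $L$, the two pairs are homeomorphic by a map that is the identity on $\partial M$ and respects the correspondence.
\end{itemize}

The next lemma, with $n=10$ for $T$ and $n=2$ for $P$, completes the proof of Proposition~\ref{prop.pieces}.

\begin{lemma}\label{lem.hyp}
Let $Z$ be a string link in $M=B$ or a knot in $M=H$, and let $n\geq1$. There is an object $Z'$ of the same kind with excellent exterior and with $Z'-Z\in\cF_n$.
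\end{lemma}

\begin{proof}
Let $U$ be an unlink of $n$ components in a ball disjoint from $Z$. Apply Kawauchi's theorem to $Z\cup U$, and call the result $Z^*\cup U^*$. Recall that a homeomorphism of $M$ which fixes the boundary is isotopic to the identity.

Deleting a component of $Z^*$ shows that $U^*$ bounds disjoint discs in $M$. Deleting a component of $U^*$ shows that $Z^*$ is isotopic to $Z$, and that every proper sublink of $U^*$ is an unlink split from $Z^*$. Give $Z^*$ the framing of $Z$.

Fix a large even integer $N$. For $I\subset\{1,\dots,n\}$, let $Z_I$ be obtained from $Z^*$ by $N$ full twists along each disc indexed by $I$. Equivalently, do $-1/N$ surgery on those components of $U^*$. Then $Z_I=Z$ whenever $I$ is a proper subset. Let $Z'=Z_{\{1,\dots,n\}}$. Its exterior is excellent by Thurston's hyperbolic Dehn surgery theorem, applied to the double along the geodesic boundary.

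Two full twists in a bundle of framed strands can be produced by crossing changes: insert two opposite curls and switch one of them. So the effect of twisting along one disc is a sum of terms with one double point, located near that disc. The discs are disjoint, and therefore
\[
Z'-Z=\sum_I(-1)^{n-|I|}Z_I\in\cF_n.\qedhere
\]
\end{proof}

Take $T$ and $P$ from Proposition~\ref{prop.pieces}. For $j=1,\dots,m$ define
\begin{equation}\label{eq.K}
T_j=(T^\tau)^{j-1}\,T^{m-j},\qquad K_j=\iota_{T_j}(P).
\end{equation}

\begin{lemma}\label{lem.K}
The knots $K_j$ are hyperbolic, and $K_{j+1}$ is a genus 2 mutant of $K_j$.
\end{lemma}

\begin{proof}
The second claim is Lemma~\ref{lem.mut}. For the first we use Myers' gluing lemma \cite[Lemma 2.1]{My}. It says that a union of excellent manifolds along boundary subsurfaces is excellent, provided that each component of these subsurfaces has negative Euler characteristic, and that they and their complements in the boundary are incompressible.

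The manifold $X_{T_j}$ consists of $m-1$ copies of $X_T\cong X_{T^\tau}$, glued along twice-punctured discs. The boundary curves of these discs are essential in the incompressible surface $\partial X_T$, so the lemma applies. It applies again when we glue $X_{T_j}$ to the exterior of $P$ along $\partial H$.
\end{proof}

\section{Behavior of quantum invariants under mutation}

Fix a complex simple Lie algebra $\fg$, with simply connected group $G$ and compact real form $\fk$. Let $\langle\,,\rangle$ be minus the Killing form, and let $\{e_s\}$ be an orthonormal basis of $\fk$. For a nontrivial irreducible representation $V$ we have
\begin{equation}\label{eq.lambda}
\tr_V(xy)=-\lambda_V\langle x,y\rangle\qquad\text{with }\lambda_V>0.
\end{equation}

Put $q=e^h$, and for now let $J=J_{\fg,V}$ be the invariant of framed knots. We need only two standard facts about the Reshetikhin--Turaev functor \cite{RT,BN}.
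\begin{itemize}
\item At $h=0$ it is classical: crossings are permutations of tensor factors, and cups and caps are the usual contractions.
\item On any two representations, a double point acts as the permutation composed with $ch\sum_se_s\otimes e_s+O(h^2)$. The constant $c\neq0$ depends only on $\fg$ and the normalization of $q$.
\end{itemize}

\subsection{The leading term of a cabled knot}
Let $S$ be a singular string link. Label the two ends of each chord by $e_s$, multiply along each string, and sum over all labels. This gives an element $u_S\in U(\fg)\otimes U(\fg)$ which depends only on the chord diagram of $S$. The assignment extends to Jacobi diagrams in the usual way, with the Lie bracket at each trivalent vertex.

Let $Q$ be a singular knot in $H$, transverse to the cross-sections of the tubes. It defines a function $f_Q$ of $(A,A')\in G\times G$ as follows. Travel along $Q$, recording $A^{\pm1}$ at each passage through the first tube, $A'^{\pm1}$ at each passage through the second, and $e_s$ at both visits to each double point. Take the trace of the product in $V$, and sum over the labels.

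An element $u\in U(\fg)\otimes U(\fg)$ acts on functions on $G\times G$ by differentiation at the identity. We write the resulting number as $u[f]$.

\begin{lemma}\label{lem.leading}
Suppose $S$ has $k$ double points and $Q$ has $l$. Then $\iota_S(Q)\in\cF_{k+l}$, and
\[
J(\iota_S(Q))=(ch)^{k+l}\,u_S[f_Q]+O(h^{k+l+1}).
\]
\end{lemma}

\begin{proof}
Switching a crossing of $S$ passes one bundle of strands of $Q$ through another. This can be done one crossing at a time, which proves the first claim.

The two bundles carry representations $V_1$ and $V_2$, each a tensor product of copies of $V$ and $V^*$. The cabled tangle acts on $V_1\otimes V_2$ as $S$ does when colored by $V_1$ and $V_2$. By the two facts above, this action is $(ch)^ku_S+O(h^{k+1})$. The part of the knot outside $B$ contributes $(ch)^l\phi+O(h^{l+1})$, where $\phi$ is a linear functional on $\operatorname{End}(V_1\otimes V_2)$. By definition, $f_Q(A,A')$ is the value of $\phi$ on the action of $(A,A')$. Differentiating gives $\phi(u_S)=u_S[f_Q]$.
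\end{proof}

The polynomial $w_\fg$ of \eqref{eq.w} is homogeneous of degree 9 and is real on $\fk\times\fk$. Write it as $\sum_\nu w_\nu z^\nu$ in orthonormal coordinates $z$ on $\fk\times\fk$, and put
\[
\|w_\fg\|^2=\sum_\nu\nu!\,w_\nu^2 .
\]
This is the result of applying the differential operator $w_\fg(\partial)$ to $w_\fg$. It is positive unless $w_\fg=0$.

\begin{proposition}\label{prop.formula}
For the knots \eqref{eq.K} we have $K_j-K_{j+1}\in\cF_{10}$, and
\[
J(K_j)-J(K_{j+1})=\pm2\lambda_V\|w_\fg\|^2(ch)^{10}+O(h^{11}),
\]
with a sign independent of $j$.
\end{proposition}

\begin{proof}
The knot $P_0$ misses the tubes, so $\iota_{T_j}(P_0)=\iota_{T_{j+1}}(P_0)$. Hence
\begin{equation}\label{eq.diff}
K_j-K_{j+1}=\iota_{T_j-T_{j+1}}(P-P_0),
\end{equation}
where $\iota$ is extended bilinearly. Here $P-P_0\in\cF_1$, and
\[
T_j-T_{j+1}=(T^\tau)^{j-1}\big((T-\one)-(T-\one)^\tau\big)T^{m-j-1}\in\cF_9 .
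\]
This proves the first claim. We now compute the two leading terms.

\emph{The string link.} By Proposition~\ref{prop.pieces}(1), the element $u$ attached to $T-\one$ is, up to sign,
\[
\sum\tr(\ad e_{s_1}\cdots\ad e_{s_9})\,\Big(\prod_{x\text{-legs}}e_{s_i}\Big)\otimes\Big(\prod_{y\text{-legs}}e_{s_i}\Big).
\]
So $u$ is a differential operator of order at most 9, and its part of order 9 is $\pm w_\fg(\partial)$.

The operation $S\mapsto S^\tau$ preserves the signs of crossings and reverses the order of the chord ends on each string. The number of chord ends is even, so its effect on $u_S$ is the antipode of $U(\fg)\otimes U(\fg)$. The antipode multiplies the part of order 9 by $(-1)^9$. The remaining factors in $T_j-T_{j+1}$ carry no chords. Thus the operator attached to $T_j-T_{j+1}$ is
\[
\pm2\,w_\fg(\partial)+(\text{terms of order at most }8),
\]
with a sign independent of $j$.

\emph{The pattern.} If $g\in G$ is the value of the word $g_i$ at $(A,A')$, then by \eqref{eq.lambda}
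\[
f_{Q_i}(A,A')=\sum_s\tr_V(e_s\,g\,e_s\,g^{-1})=-\lambda_V\tr\Ad g .
\]
Let $f=\sum_i\varepsilon_if_{Q_i}$ be the function attached to $P-P_0$. By \eqref{eq.R}, it equals
\[
-\lambda_V\tr\Big((\Ad A'-1)(\Ad A-1)^2(\Ad A'-1)(\Ad A-1)^4(\Ad A'-1)\Big).
\]
Therefore
\[
f(e^x,e^y)=-\lambda_V\,w_\fg(x,y)+(\text{terms of degree at least }10).
\]

Operators of order at most 8 annihilate $f$ at the identity. Applying Lemma~\ref{lem.leading} to \eqref{eq.diff} now gives the formula.
\end{proof}

\subsection{An odd invariant polynomial}
It remains to see when $w_\fg$ vanishes.

\begin{proposition}\label{prop.w}
If $\fg$ is simple of rank at least 2, then $w_\fg\ne0$.
\end{proposition}

\begin{proof}
We take $x$ and $y$ in a subalgebra $\mathfrak s$ isomorphic to $\fsl_3$ or $\fsp_4$. Let $x$ lie in a Cartan subalgebra of $\mathfrak s$. Let $y=E_1+E_2+E_3$, where the $E_i$ are root vectors of $\mathfrak s$ whose roots satisfy $\alpha_1+\alpha_2+\alpha_3=0$. We identify weights with their values on $x$.

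For a weight $\mu$ of a representation $\pi$ of $\mathfrak s$, let $c(\mu)$ be the trace of $E_3E_2E_1$ on the $\mu$ weight space. Put
\[
\mu_1=\mu,\qquad\mu_2=\mu+\alpha_1,\qquad\mu_3=\mu+\alpha_1+\alpha_2,
\]
and define
\[
\Phi(\pi)=\sum_\mu c(\mu)\,(\mu_1+\mu_2)(\mu_2+\mu_3)(\mu_3+\mu_1).
\]
This is additive in $\pi$ and is zero on the trivial representation. We claim that
\begin{equation}\label{eq.Phi}
w_\fg(x,y)=\alpha_1\alpha_2\alpha_3\,\Phi(\fg).
\end{equation}

To see this, expand the three factors $\ad y$ in \eqref{eq.w}. A term has zero trace unless it contains each $E_i$ once. The terms in which the $E_i$ act in the cyclic order $1,2,3$ add up to
\[
\sum_\mu c(\mu)\big(\mu_1^4\mu_2^2+\mu_2^4\mu_3^2+\mu_3^4\mu_1^2\big).
\]
Each $\ad z$ is skew for the Killing form, so reversing a word of length 9 negates its trace. The other terms therefore add up to minus the same sum with the exponents 2 and 4 exchanged. The total is
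\[
-\sum_\mu c(\mu)(\mu_1^2-\mu_2^2)(\mu_2^2-\mu_3^2)(\mu_3^2-\mu_1^2).
\]
Since $(\mu_1-\mu_2)(\mu_2-\mu_3)(\mu_3-\mu_1)=-\alpha_1\alpha_2\alpha_3$, this is \eqref{eq.Phi}. We must show that $\Phi(\fg)\neq0$.

\smallskip
\emph{Case 1: $\fg$ is not of type $C_n$, where $B_2=C_2$.} Then $\fg$ has two long roots at angle $2\pi/3$, and these generate a subalgebra $\mathfrak s\cong\fsl_3$. Every root outside $\mathfrak s$ pairs to $0$ or $\pm1$ with each coroot of $\mathfrak s$. As $\fg$ is self-dual, it follows that
\[
\fg\cong\fsl_3\oplus(E\oplus E^*)^{\oplus n}\oplus(\text{trivial})
\]
for some $n\ge0$, where $E=\BC^3$ is the standard representation.

Let $v_1,v_2,v_3$ be a basis of $E$ with weights $\epsilon_1,\epsilon_2,\epsilon_3$, whose sum is zero. Let $E_i$ send $v_i$ to $v_{i+1}$, with indices modulo 3. The product $E_3E_2E_1$ is the projection onto $v_1$ in $E$, and it is zero in $E^*$. So
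\[
\Phi(E\oplus E^*)=(\epsilon_1+\epsilon_2)(\epsilon_2+\epsilon_3)(\epsilon_3+\epsilon_1)=-\epsilon_1\epsilon_2\epsilon_3 .
\]
On $E\otimes E^*=\fsl_3\oplus\BC$, a diagonal entry of $E_3E_2E_1$ arises only when all three operators act on the same factor. The nonzero ones are at $v_1\otimes v_j^*$, and they equal 1. Using $\sum_j\epsilon_j^3=3\epsilon_1\epsilon_2\epsilon_3$, we get
\[
\Phi(\fsl_3)=-\sum_{j}\prod_{l}(\epsilon_l+2\epsilon_j)=-3\sum_j\big(\epsilon_1\epsilon_2\epsilon_3+2\epsilon_j^3\big)=-27\,\epsilon_1\epsilon_2\epsilon_3 .
\]
Hence $\Phi(\fg)=-(27+n)\,\epsilon_1\epsilon_2\epsilon_3$, which is nonzero for generic $x$.

\smallskip
\emph{Case 2: $\fg=\fsp_{2n}$ with $n\ge2$.} Take $\mathfrak s=\fsp_4$, with standard representation $E=\BC^4$. Then
\[
\fg\cong\operatorname{Sym}^2E\oplus E^{\oplus(2n-4)}\oplus(\text{trivial}).
\]
Let $v,v',z,z'$ be a basis of $E$ with weights $s,-s,t,-t$, in which $(v,v')$ and $(z,z')$ are symplectic pairs. Define
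\[
E_1\colon z\mapsto v,\ v'\mapsto-z';\qquad
E_2\colon v\mapsto z',\ z\mapsto v';\qquad
E_3\colon z'\mapsto z,
\]
with all other basis vectors sent to zero. The roots are $s-t$, $-s-t$ and $2t$.

On $E$, the only nonzero diagonal entry of $E_3E_2E_1$ is at $z$. There $\mu_1+\mu_3=t-t=0$, so $\Phi(E)=0$.

On $\operatorname{Sym}^2E$, the image of $E_3$ is divisible by $z$, so only four monomials can contribute. Applying $E_1$, $E_2$ and $E_3$ in turn gives:
\[
\begin{array}{l|c}
&(\mu_1,\mu_2,\mu_3)\\\hline
z^2\mapsto2vz\mapsto2(vv'+zz')\mapsto2z^2&(2t,\ s+t,\ 0)\\
vz\mapsto v^2\mapsto2vz'\mapsto2vz&(s+t,\ 2s,\ s-t)\\
zz'\mapsto vz'\mapsto z'^2\mapsto2zz'&(0,\ s-t,\ -2t)\\
v'z\mapsto vv'-zz'\mapsto0&
\end{array}
\]
Therefore
\begin{align*}
\Phi(\fg)&=2\big[\,2t(s+3t)(s+t)+2s(3s+t)(3s-t)-2t(s-t)(s-3t)\,\big]\\
&=36s^3+28st^2,
\end{align*}
which is again nonzero for generic $x$.
\end{proof}

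\subsection{Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.main}}
By Lemma~\ref{lem.K}, the knots $K_j$ are hyperbolic and each is a genus 2 mutant of the one before. Their differences lie in $\cF_{10}$, so they agree on all Vassiliev invariants of order at most 9.

In particular they have the same self-linking number. Passing to the zero framing therefore multiplies all the $J(K_j)$ by one and the same power series $1+O(h)$. So Proposition~\ref{prop.formula} holds for the unframed invariants as well. Summing it over consecutive indices gives
\[
J_{\fg,V}(K_i)-J_{\fg,V}(K_j)=\pm2(j-i)\,\lambda_V\|w_\fg\|^2(ch)^{10}+O(h^{11}).
\]
If $\fg\neq\fsl_2$, $V$ is nontrivial and $i\ne j$, the right side is nonzero by \eqref{eq.lambda} and Proposition~\ref{prop.w}. This proves the theorem.

In the corollary, (3) implies (1) by \cite[Theorem 3.2 and erratum]{DGST}, and (3) trivially implies (2). The knots $K_1$ and $K_2$ have the same colored Jones polynomials, and they have the same volume by \cite{Ru}. So the theorem shows that each of (1) and (2) implies (3). Finally, the HOMFLY-PT and Kauffman polynomials colored by a nonempty partition specialize, for large $N$, to the invariants of nontrivial irreducible representations of $\fsl_N$ and $\mathfrak{so}_{2N+1}$. They therefore separate $K_1$ from $K_2$.\qed

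\section{Behavior of signatures under mutation}

We now prove Theorem~\ref{thm.sig}. The surface $F$ need not bound a handlebody on either side.

For a closed oriented 3-manifold $M$ and a character $\chi\colon H_1(M)\to U(1)$, let $\rho(M,\chi)$ be the invariant of Atiyah, Patodi and Singer \cite{APS}. We use the following standard facts; see \cite{APS,Co}.
\begin{enumerate}
\item[(a)] $\rho(-M,\chi)=-\rho(M,\chi)$ and $\rho(M,\bar\chi)=\rho(M,\chi)$.
\item[(b)] If $M=\partial Z$ and $\chi$ extends over $Z$, then $\rho(M,\chi)=\sign Z-\sign_\chi Z$, where $\sign_\chi$ is the signature with twisted coefficients.
\item[(c)] If $M$ is the 0-surgery on $K$ and $\chi$ sends the meridian to $\omega\neq1$, then $\rho(M,\chi)=\pm\sigma_\omega(K)$, with a sign fixed by conventions.
\end{enumerate}

Let $X$ be the side of $F$ in $S^3$ which does not contain $K$. The 0-surgery on $K$ is $M=Y\cup_FX$, where $Y$ is the other side after surgery. The involution $\tau$ acts on $H_1(F)$ as $-1$. By the Mayer--Vietoris sequence, the first homology groups of the exteriors of $K$ and $K^\tau$ are isomorphic, by a map which is $+1$ on classes from the knot's side of $F$ and $-1$ on classes from $X$. So the two knots have the same longitude, and the 0-surgery on $K^\tau$ is $M^\tau=Y\cup_\tau X$.

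Let $\chi$ be the character of $M$ which sends the meridian to $\omega$. The corresponding character $\chi^\tau$ of $M^\tau$ equals $\chi$ on $Y$ and $\bar\chi$ on $X$. For a character $\psi$ of $X$, put
\[
L_\psi=\ker\big(H_1(F;\BC_\psi)\to H_1(X;\BC_\psi)\big).
\]
Since $\tau^*\bar\chi=\chi$ on $F$, the involution induces isomorphisms $\tau_*$ in both directions between $H_1(F;\BC_\chi)$ and $H_1(F;\BC_{\bar\chi})$. We normalize them by requiring the map on coefficients to be the identity over a chosen fixed point of $\tau$. Then $\tau_*^2=1$, and $\tau_*$ preserves the bilinear intersection pairing between the two spaces.

\begin{lemma}\label{lem.lag}
$\tau_*L_\chi=L_{\bar\chi}$.
\end{lemma}

\begin{proof}
Suppose first that $\chi$ is trivial on $F$. Since $X\subset S^3$, the map $H_1(F)\to H_1(X)$ is onto, so $\chi$ is trivial on $X$. Then $L_\chi=L_{\bar\chi}$ and $\tau_*=-1$, and the claim holds.

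Otherwise the twisted homology of $F$ vanishes in degrees 0 and 2, so $H_1(F;\BC_\chi)$ has dimension $2$. By Poincar\'e--Lefschetz duality, $L_{\bar\chi}$ is the annihilator of $L_\chi$ under the intersection pairing. These two subspaces are also complex conjugates of each other, so both are lines. For $u\in H_1(F;\BC_\chi)$ we have
\[
u\cdot\tau_*u=\tau_*u\cdot\tau_*^2u=\tau_*u\cdot u=-\,u\cdot\tau_*u,
\]
and hence $u\cdot\tau_*u=0$. If $u$ spans $L_\chi$, then $\tau_*u$ lies in the annihilator of $L_\chi$, which is $L_{\bar\chi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sig}]
Let $\Delta$ be a hexagon. Form a 4-manifold $Z$ by attaching $Y\times I$, $X\times I$ and a second copy of $X\times I$ to $F\times\Delta$ along three alternate sides of $\Delta$. The first two are attached by the identity of $F$ and the last by $\tau$. With suitable orientations,
\[
\partial Z=M\ \sqcup\ -M^\tau\ \sqcup\ N,\qquad N=X\cup_\tau-X.
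\]
The characters $\chi$, $\chi$ and $\bar\chi$ on the three pieces agree on $F$. They define a character of $Z$ which restricts to $\chi$ on $M$, to $\chi^\tau$ on $M^\tau$, and to a character $\psi$ on $N$.

By Wall's non-additivity theorem \cite{Wa}, and its version with twisted coefficients (see \cite{To}), the signature of $Z$ is up to sign the Maslov index of three Lagrangians. They are the kernels of the maps from the first homology of $F$ to that of the three pieces. The Maslov index vanishes when two of its arguments coincide.

With ordinary coefficients, the two copies of $X$ give the same kernel because $\tau_*=-1$. With twisted coefficients they give $L_\chi$ and $\tau_*L_{\bar\chi}$, which are equal by Lemma~\ref{lem.lag}. So both signatures of $Z$ vanish, and (b) gives
\[
\rho(M,\chi)-\rho(M^\tau,\chi^\tau)+\rho(N,\psi)=0 .
\]

Because $\tau$ is an involution, exchanging the two copies of $X$ is a well-defined diffeomorphism of $N$. It reverses the orientation and carries $\psi$ to $\bar\psi$. By (a), $\rho(N,\psi)=-\rho(N,\psi)$, so this term is zero. Thus $\rho(M,\chi)=\rho(M^\tau,\chi^\tau)$, and (c) gives $\sigma_\omega(K)=\sigma_\omega(K^\tau)$.
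\end{proof}

\end{document}
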